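# Langevin dynamics with jumps: Generalized Gibbs Ensembles in a size-independent time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langevin dynamics has recently been proposed as a method to sample the Generalized Gibbs Ensemble (GGE) of the integrable Neumann model. The evidence for convergence was numerical, and the relaxation was found to be slow in the condensed phase. We supplement the Langevin process with two kinds of jumps that preserve the GGE exactly. We prove that the resulting process relaxes exponentially, at a rate independent of the number $N$ of degrees of freedom. The result holds for any spring constants and any smooth spectrum of Lagrange multipliers with negative slope, in extended and condensed phases and at phase transitions. The jumps cost $O(N^2)$ operations per unit time, like one evaluation of the force. Without them, we show that the relaxation time is at least of order $N^{2/3}$ in the condensed phase of the Neumann model, and that it can be exponential in $N$ for other multipliers. The slope condition is close to necessary, since the GGE is not normalizable if the multipliers increase anywhere. We finally give an explicit criterion for the quenches of the isolated model to which the result applies.

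*Keywords:* classical integrability, Generalized Gibbs Ensembles, stochastic processes, spectral gap

## 1. Introduction

A macroscopic integrable system keeps memory of all its constants of motion $I_1,\dots,I_N$. Its long-time local averages are expected to be described by a Generalized Gibbs Ensemble,

$$
\pi(dx,dp)\propto e^{-H(x,p)}\,dx\,dp,\qquad H=\sum_\mu\gamma_\mu I_\mu .\tag{1}
$$

The function $H$ couples positions and momenta, so generating configurations with this weight is not straightforward.

González-Albaladejo, Cugliandolo, Lozano and Stariolo [1] proposed to treat $H$ as a Hamiltonian and couple it to a Langevin bath. For the Neumann model they showed that (1) is formally stationary, and their simulations reproduced large-$N$ saddle-point predictions [2]. They also found aging in the condensed phase and runaway momenta for some multipliers. They obtained neither a convergence rate nor a complete criterion for normalizability.

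The question addressed here is whether the GGE can be sampled in a time that does not grow with $N$, whatever its phase. We show that it can.

The key is an exact symmetry. After a change of variables, an auxiliary Gaussian momentum becomes a second point $x'$ on the sphere, and the energy is symmetric in $x$ and $x'$. This yields a reversible *exchange move*. It also forces the $N$ mode temperatures to lie close to a single computable curve. A *reset* then draws configurations from along the whole curve, and so crosses any free-energy barrier. Table 1 summarizes the results.

| Multipliers | Langevin process of [1] | With jumps |
|---|---|---|
| Linear, condensed phase, GOE spectrum | $t_{\rm rel}\gtrsim N^{2/3}$ | $t_{\rm rel}=O(1)$ |
| Smooth with negative slope, worst case | $t_{\rm rel}\ge e^{cN}$ | $t_{\rm rel}=O(1)$ |
| Increasing somewhere | no GGE measure | no GGE measure |

*Table 1. Relaxation times at fixed friction. All entries are derived below.*

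Several ingredients come from earlier work. Monte Carlo sampling of GGEs was used in [3,4]. For linear multipliers the positions follow a Bingham distribution, for which exact samplers are known [5–7], and we use the one of [5] as a subroutine. Gotovos et al. [8] combined local dynamics with global proposals built from linearizations of the energy, and our resets follow that idea. Mixture descriptions of mean-field measures were developed in [9,10]. The grid in [10] has one dimension per large eigenvalue of the interaction, whereas here one dimension always suffices. Barriers caused by a symmetry are treated in [11], but ours need not have that origin.

The substitution behind the exchange move is familiar from the discrete Neumann system and its Bäcklund transformations [12,13]. Deducing a spectral gap from uniform integrability of a kernel is also a known principle [14]. To our knowledge, the exchange move and the size-independent gap for (1) are new.

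The paper is organized as follows. Section 2 defines the model and settles its normalizability. Section 3 bounds the relaxation time of the Langevin process from below. Section 4 introduces the jumps and proves the main theorem. Sections 5 and 6 apply it to quadratic multipliers and to quenches. We conclude in Sec. 7. Five appendices contain the technical proofs.

## 2. The Generalized Neumann Model

### 2.1 The conserved quantities

A particle of unit mass moves on the sphere $x^2=N$ in $\mathbb R^N$, with $N\ge2$ and $x\cdot p=0$. The spring constants are $\lambda_1<\dots<\lambda_N$. Uhlenbeck's integrals [15] are

$$
I_\mu=x_\mu^2+\frac1N\sum_{\nu\ne\mu}\frac{(x_\mu p_\nu-x_\nu p_\mu)^2}{\lambda_\nu-\lambda_\mu}.\tag{2}
$$

In (1), $dx$ is the uniform probability measure on the sphere and $dp$ is Lebesgue measure on the tangent plane $x^\perp$. Our $\gamma_\mu$ is the $\beta\bar\gamma_\mu$ of [1]. The Hamiltonian of the Generalized Neumann Model (GNM) is

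$$
H=\sum_\mu\gamma_\mu x_\mu^2+\frac1N\sum_{\mu<\nu}w_{\mu\nu}(x_\mu p_\nu-x_\nu p_\mu)^2,\qquad
w_{\mu\nu}=-\frac{\gamma_\mu-\gamma_\nu}{\lambda_\mu-\lambda_\nu}.\tag{3}
$$

### 2.2 Normalizability

**Proposition 1.** *The weight (1) is normalizable if and only if $\gamma_1\ge\dots\ge\gamma_N$ and no value occurs more than $N/2$ times.*

*Proof.* If $w_{\mu\nu}<0$, the kinetic form has a negative direction for all $x$ near the $\mu$th axis. The integral then diverges, as noted in [1].

Otherwise, group equal multipliers into blocks $B$ and let $y_B=\sum_{\mu\in B}x_\mu^2/N$. Replacing each positive $w_{\mu\nu}$ by $1$ does not affect convergence. The kinetic form then has eigenvalue $1-y_B$ on the $|B|-1$ tangent directions supported in $B$, and eigenvalue $1$ on the remaining ones. The momentum integral is proportional to $\prod_B(1-y_B)^{-(|B|-1)/2}$.

With a single block this is infinite. With several, at most one factor is singular at any point, and $1-y_B$ has a beta distribution with parameters $(N-|B|)/2$ and $|B|/2$. Convergence is therefore equivalent to $N-|B|>|B|-1$ for every $B$. ∎

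### 2.3 Assumptions and units

We take $\gamma_\mu=\gamma(\lambda_\mu)$, with $\gamma$ twice continuously differentiable and $w_0=\min(-\gamma')>0$. The rescaling $\lambda\to w_0\lambda$, $p\to\sqrt{w_0}\,p$ leaves (2) unchanged and sets $w_0=1$. Our only assumption is then that, on $[\lambda_1,\lambda_N]$,

$$
1\le-\gamma'\le\kappa,\qquad(\lambda_N-\lambda_1)\,|\gamma''|\le\kappa .\tag{4}
$$

The number $\kappa$ depends on the shape of $\gamma$ and not on its amplitude, so it is independent of temperature. Unless stated otherwise, **$c$, $C$ and the constants in $O(\cdot)$ depend only on $\kappa$**.

Let $W$ be the matrix $(w_{\mu\nu})$, with diagonal $w_{\mu\mu}=-\gamma'(\lambda_\mu)$. Each entry is an average of $-\gamma'$, so

$$
1\le w_{\mu\nu}\le\kappa,\qquad |w_{\mu\nu}-w_{\mu N}|\le\kappa\,\frac{\lambda_N-\lambda_\nu}{\lambda_N-\lambda_1}.\tag{5}
$$

### 2.4 The mode temperatures

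Define

$$
y_\mu=\frac{x_\mu^2}{N},\qquad h(x)=Wy\in[1,\kappa]^N,\qquad V=\frac1N\sum_{\mu,\nu}w_{\mu\nu}x_\mu p_\mu x_\nu p_\nu .\tag{6}
$$

Then $H=N\gamma\cdot y+\sum_\mu h_\mu p_\mu^2-V$. We call $T_\mu(x)=1/(2h_\mu)$ the mode temperatures. Quotients of vectors are taken componentwise.

Let $G_x$ be the Gaussian probability measure on $x^\perp$ with weight $e^{-\sum h_\mu p_\mu^2}$. The integral of this weight is proportional to $(\prod h_\mu\sum y_\nu/h_\nu)^{-1/2}$. Hence

$$
\pi=\frac{\omega}{\bar\omega}\,\pi_0(dx)\,G_x(dp),\qquad
\pi_0(dx)\propto e^{-N\gamma\cdot y}\prod_\mu h_\mu^{-1/2}dx,\qquad
\omega=\frac{e^V}{(\sum_\mu y_\mu/h_\mu)^{1/2}},\tag{7}
$$

where $\pi_0$ is a probability measure and $\bar\omega$ is a normalization. Appendix A shows that, for every $x$,

$$
c\le\int\min(1,\omega)\,dG_x\le\int\omega\,dG_x\le C .\tag{8}
$$

Thus $c\le\bar\omega\le C$, and the position marginal of $\pi$ lies between $c\pi_0$ and $C\pi_0$.

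## 3. Langevin dynamics

### 3.1 Stochastic equations

At fixed $\gamma_\mu$, the bath temperature only sets the unit of time. Taking it equal to one, the process of [1] reads

$$
\dot x=\partial_pH,\qquad
\dot p=-\partial_xH+2(\gamma\cdot y)\,x-\Gamma\dot x+\sqrt{2\Gamma}\,{\rm P}\xi .\tag{9}
$$

Here $\Gamma$ is the friction, ${\rm P}$ projects on $x^\perp$, and $\xi$ is a unit white noise.

The generator is $\mathcal L=\mathcal A+\Gamma\mathcal S$. The Hamiltonian part $\mathcal A$ is antisymmetric in $L^2(\pi)$. The bath part $\mathcal S=\Delta_p-\nabla_pH\cdot\nabla_p$, with derivatives along $x^\perp$, is symmetric.

Angular brackets denote averages over $\pi$. At fixed $x$, the momentum is Gaussian with covariance at most $1/2$. The Gaussian Poincaré inequality gives

$$
-\langle f\mathcal Lf\rangle=\Gamma\langle|\nabla_pf|^2\rangle\ge2\Gamma\,\langle{\rm Var}(f\,|\,x)\rangle .\tag{10}
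$$

### 3.2 Slow relaxation

For a process with transition semigroup $P_t$, let $t_{\rm rel}$ be the first time at which $P_t$ at least halves the $L^2(\pi)$ norm of every observable of zero mean.

**Proposition 2.** *The process (9) satisfies the following bounds.*

*(a) For the Neumann model, $\gamma(\lambda)=-\lambda$, with $q=\langle x_N^2\rangle/N$,*

$$t_{\rm rel}\ge c\,\Gamma q\,\min\{N,(\lambda_N-\lambda_{N-1})^{-1}\}.$$

*(b) There are a fixed smooth $\gamma$ satisfying (4) and a sequence of spectra such that $t_{\rm rel}\ge e^{cN}$ for large $N$ and every $\Gamma$.*

The proofs are in App. B. They use observables that are even in every coordinate, so the bounds are not due to the symmetry $x\to-x$.

For eigenvalues of the Gaussian Orthogonal Ensemble (GOE), the top spacing is of order $N^{-2/3}$. In the condensed phase, (a) then gives the scale $N^{2/3}$ known from the overdamped spherical model [16]. Case (b) is a first-order transition.

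## 4. Langevin dynamics with jumps

For $z>\lambda_N$, set

$$
\chi_\mu(z)=\frac1{2N(z-\lambda_\mu)},\qquad A(z)=\sum_\mu\chi_\mu(z).
$$

The function $A$ decreases from $\infty$ to $0$. All components of $\chi$ decrease together, so

$$
|\chi(z)-\chi(z')|_1=|A(z)-A(z')| .\tag{11}
$$

Below, $y'$ and $h'$ refer to a second configuration $x'$.

### 4.1 Exchange moves

Given $x$, draw a standard Gaussian vector $g\in\mathbb R^N$. Define $z>\lambda_N$ and $x'$ by

$$
\sum_\mu\frac{g_\mu^2\chi_\mu(z)}{h_\mu}=1,\qquad x'_\mu=g_\mu\sqrt{\frac{N\chi_\mu(z)}{h_\mu}} .\tag{12}
$$

The root exists almost surely and is unique, and $x'$ lies on the sphere. The move is proposed with rate density, relative to the law of $g$,

$$
R=\frac{|\chi(\hat z)|_2^2}{\chi(z)\cdot y'},\qquad\text{where}\quad A(\hat z)=y\cdot Wy'=\sum_\mu g_\mu^2\chi_\mu(z).\tag{13}
$$

Write $\mathbb E$ for the average over $g$. The flux of proposals is $\mathcal M_1(dx,dx')=\pi_0(dx)\,\mathbb E[R\,;\,x'\in dx']$.

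**Lemma 1.** *The flux $\mathcal M_1$ is symmetric in $x$ and $x'$.*

*Proof.* Let $k_\mu=g_\mu/\sqrt{2h_\mu}=\sqrt{z-\lambda_\mu}\,x'_\mu$. The joint density of $(x,k)$ is proportional to $e^{-E}$, with

$$
E=N\gamma\cdot y+\sum_\mu h_\mu k_\mu^2=N\sum_{\mu,\nu}\big[\gamma_\nu+(z-\lambda_\mu)w_{\mu\nu}\big]\,y'_\mu y_\nu .
$$

The bracket is symmetric in $\mu$ and $\nu$, because $(\lambda_\nu-\lambda_\mu)w_{\mu\nu}=\gamma_\mu-\gamma_\nu$. The change of variables $k\mapsto(z,x')$ gives

$$
dk\propto\prod_\mu(z-\lambda_\mu)^{1/2}\,\big(\chi(z)\cdot y'\big)\,dz\,dx' .
$$

The denominator of $R$ cancels the only asymmetric factor. Its numerator depends only on the symmetric quantity $y\cdot Wy'$. ∎

### 4.2 Resets

Consider the equation

$$
h=F_z(h),\qquad F_z(h)=W\big(\chi(z)/h\big).\tag{14}
$$

This is the mode-temperature equation of [1,2], without the spherical constraint. It is also a matrix-scaling problem, to which the standard contraction argument applies [17,18].

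Let $d(h,h')=\max_\mu\ln(h_\mu/h'_\mu)-\min_\mu\ln(h_\mu/h'_\mu)$ be Hilbert's projective distance. By Birkhoff's theorem [17], a matrix with entries in $[1,\kappa]$ contracts $d$ by a factor $\theta=(\kappa-1)/(\kappa+1)$. So does $F_z$, which therefore has a unique fixed ray. Since $F_z(rh)=F_z(h)/r$, Eq. (14) has exactly one positive solution.

Choose the $n\le\kappa\sqrt N$ points $z_j$ with $A(z_j)=1+j/\sqrt N\in[1,\kappa]$, $j=0,1,\dots$, and call the solutions $h^j$. Their components lie in $[\kappa^{-1/2},\kappa^{3/2}]$. Indeed, $S_j=\sum_\mu\chi_\mu(z_j)/h^j_\mu$ satisfies $S_j\le h^j_\mu\le\kappa S_j$ and $S_j^2\le A(z_j)\le\kappa S_j^2$.

Define a penalty and a probability measure by

$$
U(x)=\min_j\frac12\sum_\mu\Big(\frac{h_\mu}{h^j_\mu}-1-\ln\frac{h_\mu}{h_\mu^j}\Big)\ge0,\qquad Q(dx)=\frac{e^{-U}\pi_0(dx)}{Z_Q}.\tag{15}
$$

The logarithm cancels the nonlinear factor of $\pi_0$, leaving

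$$
Q(dx)\propto\max_jB_j(x)\,dx,\qquad
B_j=\prod_\mu(h_\mu^j)^{-1/2}\exp\Big[-\sum_\nu x_\nu^2\Big(\gamma_\nu+\sum_\mu\frac{w_{\mu\nu}}{2Nh^j_\mu}\Big)\Big].\tag{16}
$$

Each $B_j$ is the weight of an ordinary spherical model, and $Q$ can be sampled exactly (App. E).

At unit rate, we draw $x'$ from $Q$ and propose it with probability $\min(1,e^{U(x')-U(x)})$. The flux is again symmetric:

$$
\mathcal M_2(dx,dx')=Z_Q^{-1}\min\big(e^{-U(x)},e^{-U(x')}\big)\,\pi_0(dx)\,\pi_0(dx').\tag{17}
$$

### 4.3 The relaxation rate

The full process follows (9) between jumps. Whenever an exchange or a reset proposes $x'$, we draw $p'$ from $G_{x'}$. We then jump to $(x',p')$ with probability $\min\{1,\omega(x',p')/\omega(x,p)\}$.

**Theorem.** *Assume (4). For every $N\ge2$, every spectrum and every $\Gamma>0$, the following hold with $\eta=c\min(1,\Gamma)$.*

*(i) The GGE is stationary, and for every $f\in L^2(\pi)$,*

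$$
{\rm Var}_\pi(P_tf)\le e^{-2\eta t}\,{\rm Var}_\pi(f).\tag{18}
$$

*(ii) Draw the initial position from $Q$ and the initial momentum with weight $\min(1,\omega)G_x$. The total variation distance to the GGE at time $t$ is then at most $Ce^{-\eta t}$.*

*(iii) After a precomputation of $O(N^{5/2}\ln N)$ operations, the initial state costs $O(N^2)$ operations on average, and so do the jumps in one unit of time.*

In (iii), solving a monotone scalar equation with $N$ terms is counted as $O(N)$ operations. The current vector $h(x)$ is regarded as known, since evaluating (9) already provides it.

The proof uses two lemmas. For each $x$, let $z_0(x)$ solve (12) with every $g_\mu^2$ replaced by $1$, and set

$$
u(x)=\chi(z_0(x))/h(x).
$$

Then $\sum_\mu u_\mu=1$ and $A(z_0)\in[1,\kappa]$. Define $z_-$ by $A(z_-)=\kappa$, and let $\sigma_\mu=\chi_\mu(z_-)+1/N$, so that $\sum\sigma_\mu=\kappa+1$. We measure the noise in a move by

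$$
\varepsilon(x,x')^2=\sum_\mu\sigma_\mu\big(h(x')-Wu(x)\big)_\mu^2 .\tag{19}
$$

**Lemma 2.** *For every $x$, the exchange move satisfies $\mathbb ER\ge c$, $\mathbb ER^2\le C$ and $\mathbb E\,\varepsilon(x,x')^2\le C/N$.*

**Lemma 3.** *Any two points on the sphere satisfy*

$$U(x)\le C\big[1+N\varepsilon(x,x')^2+N\varepsilon(x',x)^2\big].$$

They are proved in Apps. C and D. Together they say that, when $U(x)$ is large, either the move from $x$ or its reverse is a rare fluctuation.

### 4.4 Proof of the theorem

*Configurations with large penalty.* Let $f$ depend only on $x$, and let $\|\cdot\|$ be the norm of $L^2(\pi_0)$. Write

$$\mathcal E_i(f)=\int(f(x)-f(x'))^2\,d\mathcal M_i .$$

By Lemma 2 there are constants with $c_1\le\mathbb ER\le C_1$ for all $x$.

For $K>0$, let $\mathcal B$ be the set of pairs with $N\varepsilon(x,x')^2>K$. Lemma 2, together with the Markov and Cauchy–Schwarz inequalities, gives $\mathbb E[R1_{\mathcal B}]\le\delta:=CK^{-1/2}$ for all $x$. Since $\mathcal M_1$ is symmetric,

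$$
\int_{\mathcal B}|f(x)f(x')|\,d\mathcal M_1
\le\Big(\int_{\mathcal B}f(x)^2d\mathcal M_1\Big)^{1/2}\Big(\int f(x')^2d\mathcal M_1\Big)^{1/2}
\le\sqrt{\delta C_1}\,\|f\|^2 .
$$

The same bound holds on the transposed set $\mathcal B^T$.

By Lemma 3 there is a level $L=C(1+2K)$ such that $U(x)>L$ implies $(x,x')\in\mathcal B\cup\mathcal B^T$. Integrate $f(x)^2\le(f(x)-f(x'))^2+2|f(x)f(x')|$ against $\mathcal M_1$ over $U(x)>L$. This yields

$$
c_1\|f1_{U>L}\|^2\le\mathcal E_1(f)+4\sqrt{\delta C_1}\,\|f\|^2 .\tag{20}
$$

Fix $K$ so that $4\sqrt{\delta C_1}\le c_1/2$. Then $L$ depends only on $\kappa$. Taking $f=1$ shows that $\pi_0(U\le L)\ge1/2$, and hence $e^{-L}/2\le Z_Q\le1$.

*Configurations with small penalty.* Subtract a constant so that $f$ has zero mean on $\{U\le L\}$. By (17),

$$
\mathcal E_2(f)\ge2e^{-L}\pi_0(U\le L)\,\|f1_{U\le L}\|^2\ge e^{-L}\|f1_{U\le L}\|^2 .
$$

Combining this with (20), we obtain

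$$
{\rm Var}_{\pi_0}(f)\le\|f\|^2\le\frac2{c_1}\mathcal E_1(f)+2e^L\mathcal E_2(f).\tag{21}
$$

*The momenta.* By (7), the flux of accepted jumps in phase space is

$$
\bar\omega^{-1}\min(\omega,\omega')\,(\mathcal M_1+\mathcal M_2)(dx,dx')\,G_x(dp)\,G_{x'}(dp').
$$

It is symmetric, and the total jump rate is at most $C_1+1$. The jump generator $\mathcal J$ is therefore bounded and self-adjoint in $L^2(\pi)$, and $\pi$ is stationary.

Now let $f$ depend on $(x,p)$, and let $\bar f(x)$ be its conditional mean under $\pi$. We have

$$
(\bar f-\bar f')^2\le3\big[(\bar f-f)^2+(f-f')^2+(f'-\bar f')^2\big].
$$

Integrate this against $\min(1,\omega)\min(1,\omega')(\mathcal M_1+\mathcal M_2)G_xG_{x'}$. Use (8), and the fact that the product of the two minima is at most $\min(\omega,\omega')$. The result is

$$
\mathcal E_1(\bar f)+\mathcal E_2(\bar f)\le C\big[-\langle f\mathcal Jf\rangle+\langle{\rm Var}(f\,|\,x)\rangle\big].
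$$

Moreover, ${\rm Var}_\pi f\le\langle{\rm Var}(f\,|\,x)\rangle+C\,{\rm Var}_{\pi_0}\bar f$. Equations (10) and (21) now give

$$
-\langle f(\mathcal L+\mathcal J)f\rangle\ge c\min(1,\Gamma)\,{\rm Var}_\pi f .\tag{22}
$$

This holds for smooth compactly supported $f$, and these form a core for the generator (App. A). Differentiating ${\rm Var}_\pi(P_tf)$ proves (i).

The initial law in (ii) has density at most $C$ with respect to $\pi$, by (8) and $Z_Q\ge c$. The adjoint semigroup also obeys (18), which proves (ii). Part (iii) is proved in App. E. ∎

## 5. The GNM with quadratic multipliers

In this section and the next we return to the units of [1]. Its benchmark is $\gamma(\lambda)=\beta(a\lambda^2/J-b\lambda)$, with $b>0$ and a spectrum filling $[-2J,2J]$.

For $|a|<b/4$, assumption (4) holds on this interval with

$$\kappa=\frac{b+4|a|}{b-4|a|}.$$

The theorem therefore applies at every temperature, including the condensed phase and the critical line. For $|a|>b/4$ and large $N$, Proposition 1 shows that no canonical measure exists.

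The representation (7) also bears on a discrepancy reported in [1]. The measured $\langle p_N^2\rangle$ fell below $T_N$ in the condensed phase, and this was attributed to finite size and finite time. For quadratic multipliers, $w_{\mu\nu}$ is a function of $\mu$ plus a function of $\nu$. Hence $V=0$ when $x\cdot p=0$, and the conditional law of $p$ is exactly $G_x$. It follows that

$$
\langle p_N^2\,|\,x\rangle=T_N(x)\Big[1-\frac{T_N(x)\,y_N}{\sum_\mu T_\mu(x)\,y_\mu}\Big]\le T_N(x)\Big(1-\frac{y_N}{\kappa}\Big).\tag{23}
$$

Thus a deficit persists as $N\to\infty$ whenever the last mode condenses. For $a=0$ and $b=1/2$, one has $\langle p_N^2\rangle=(1-q)/\beta$ at every $N$.

## 6. The GNM with the multipliers of the GGE

### 6.1 Instantaneous quenches

The quenches of [1,2] start from equilibrium at temperature $T_0$ and change the scale of the spring constants from $J_0$ to $J$. We set $J=1$ and write $\rho$ for the semicircle density on $[-2,2]$. We consider the interiors of three phases:

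- phase I, $T_0>\max(1,J_0)$, where $z=T_0+1/T_0$;
- phase II, $J_0<T_0<1$, where $z=2$;
- phase III, $T_0<\min(1,J_0)$, where $z=2$ and there is a condensate $q>0$.

We take the following large-$N$ description from [1,2] as the definition of the multipliers. The charges are

$$\langle I(\lambda)\rangle=\frac{T_0^2}{J_0}\,\frac{(1+J_0)/T_0-\lambda}{\lambda_*-\lambda},$$

with $\lambda_*=T_0/J_0+J_0/T_0$ in phases I and II. In phase III, $\lambda_*=2$, and the measure $\rho\langle I\rangle d\lambda$ has an additional atom of weight $(1-T_0/J_0)(1-T_0)$ at $\lambda=2$. The mode temperatures are determined by

$$
D(\zeta):=1-\int\frac{\rho T\,d\lambda}{\zeta-\lambda},\qquad D(\zeta)^2=(\zeta-z)\int\frac{\rho\langle I\rangle\,d\lambda}{\zeta-\lambda}.\tag{24}
$$

Finally, $\gamma$ is the solution, unique up to a constant [1, App. I], of

$$
\frac1{2T(\lambda)}=-\int\frac{\gamma(\lambda)-\gamma(\lambda')}{\lambda-\lambda'}\,y(d\lambda'),\qquad y(d\lambda)=\frac{\rho T\,d\lambda}{z-\lambda}+q\,\delta_2(d\lambda),\tag{25}
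$$

where $y$ is a probability measure.

### 6.2 The slope of the multipliers

Put $\zeta=v+1/v$ with $|v|<1$, and let $s_1=\min(J_0/T_0,T_0/J_0)$ and $s_2=\min(1/T_0,T_0)$. The identity

$$
\int\frac{\rho(\lambda)\,d\lambda}{(1-s\lambda+s^2)(\zeta-\lambda)}=\frac v{1-sv}\tag{26}
$$

evaluates the second integral in (24). It gives

$$
D=(1-kv)\sqrt{\frac{1-s_2v}{1-s_1v}},
$$

with $k=1/s_2$, $1$ and $s_1$ in phases I, II and III respectively.

The square root equals $1-v\int_{s_1}^{s_2}\psi(s)\,ds/(1-sv)$. Here $\psi=\pi^{-1}|(s_2-s)/(s-s_1)|^{1/2}$ and the integral is oriented. Partial fractions and (26) then give

$$
T(\lambda)=T_\infty+\int_{s_1}^{s_2}\frac{(1-k/s)\,\psi(s)\,ds}{1-s\lambda+s^2},\qquad T_\infty=k\sqrt{s_2/s_1}.\tag{27}
$$

Set $\epsilon=+1$ when $s_2>s_1$ in phases I and II. These are the sectors Ib and IIa of [1]. Set $\epsilon=-1$ otherwise. Equation (27) expresses $T-T_\infty$ as $-\epsilon$ times a positive superposition of the functions $1/(t-\lambda)$, with $t=s+1/s>2$.

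The function $T$ is positive on $(-\infty,2]$. This is immediate for $\epsilon=-1$. For $\epsilon=+1$, $T$ decreases and

$$
T(2)=\sqrt{\frac{1-s_2}{1-s_1}}\Big[k+\frac{k-1}2\Big(\frac{s_1}{1-s_1}-\frac{s_2}{1-s_2}\Big)\Big]>0,
$$

because the bracket is at least $k-1/2$.

Consequently $\epsilon/T$ has non-negative imaginary part in the upper half plane, and it is analytic on $(-\infty,2]$ and at infinity. Its Nevanlinna representation reads

$$
\frac1{2T(\lambda)}=\frac1{2T_\infty}+\epsilon\int\frac{\nu(dt)}{t-\lambda},
$$

with $\nu\ge0$ compactly supported in $(2,\infty)$. Let $\phi(t)=\int y(d\lambda)/(t-\lambda)$, which is positive for $t>2$. Direct substitution shows that (25) is solved by

$$
\gamma(\lambda)=-\frac\lambda{2T_\infty}-\epsilon\int\frac{\nu(dt)}{\phi(t)\,(t-\lambda)} .\tag{28}
$$

In particular, $\gamma$ is analytic in a neighbourhood of $[-2,2]$. There are two cases.

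- **Sectors Ib and IIa.** Here $\gamma'\le-1/(2T_\infty)$, so the theorem applies to every quench.
- **Sectors Ia and IIb, and phase III.** Here $\gamma$ is convex, and the outcome is decided by

$$
\gamma'(2)=-\frac1{2T_\infty}+\int\frac{\nu(dt)}{\phi(t)\,(t-2)^2}.\tag{29}
$$

If (29) is negative, the theorem applies. This includes the lines $J=J_0$ and $T_0^2=JJ_0$, where $\nu=0$, and their vicinity. If it is positive, $\gamma$ increases near the edge, and by Proposition 1 there is no GGE measure at large finite $N$. The same obstruction applies to the non-monotonic multipliers reported in [1] for the remaining phase IV.

## 7. Conclusion

We have constructed a stochastic process whose stationary state is exactly the GGE of the Neumann model, and whose relaxation time is bounded independently of $N$. The results are threefold.

- The measure exists precisely under the condition of Proposition 1.
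- Langevin dynamics alone needs a time that diverges with $N$ in the condensed Neumann model, and an exponential time in the worst case.
- With exchanges and resets, every observable relaxes at a rate controlled only by the friction and the shape parameter $\kappa$. No harmonic Ansatz or knowledge of the phase is needed.

The theorem concerns the continuous-time process. We have not analysed the discretization error of (9), optimized the constants, or performed simulations. We have also left aside quenches exactly on a phase boundary and those with $\gamma'(2)=0$. When the multipliers are non-monotonic there is no finite-$N$ measure to sample, and a rigorous description of the long-lived states observed there in [1] remains open.

## Appendix A. The momentum integral and the generator

*Proof of (8).* Under $G_x$, the vector with components $\sqrt{2h_\mu}\,p_\mu$ is a standard Gaussian on a hyperplane. In these variables, $2V$ is the quadratic form with matrix $w_{\mu\nu}x_\mu x_\nu/(N\sqrt{h_\mu h_\nu})$. Its trace lies in $[0,\kappa]$ and its Hilbert–Schmidt norm is at most $\kappa$.

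The eigenvalues $b_i$ of its restriction to the hyperplane therefore satisfy $\sum b_i^2\le\kappa^2$ and $|\sum b_i|\le2\kappa$. They also satisfy $b_i\le1-1/\kappa$, because

$$\sum h_\mu p_\mu^2-V\ge p^2\ge\kappa^{-1}\sum h_\mu p_\mu^2 .$$

Using $-\ln(1-b_i)\le b_i+\kappa b_i^2$, we find

$$
\int e^VdG_x=\prod_i(1-b_i)^{-1/2}\le C,\qquad\int V^2dG_x=\frac12\sum b_i^2+\frac14\Big(\sum b_i\Big)^2\le C .
$$

Jensen's inequality gives $\int\min(1,e^V)\,dG_x\ge\exp(-\int|V|\,dG_x)\ge c$. Since $e^V\le\omega\le\sqrt\kappa\,e^V$, Eq. (8) follows.

*The core.* We use the standard argument for Kramers operators [19]. The process does not explode, since $H$ has compact sublevel sets and $\mathcal LH$ is bounded above.

Suppose that $f\in L^2(\pi)$ solves $(1-\mathcal L^*)f=0$ in the sense of distributions. The Hessian of $H$ in $p$ is non-degenerate on $x^\perp$, so $f$ is smooth by Hörmander's theorem. Take smooth cutoffs $\vartheta_l=\vartheta(H/l)$. They satisfy $\mathcal A\vartheta_l=0$, and $\nabla_p\vartheta_l\to0$ uniformly as $l\to\infty$. Integration by parts gives

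$$
\langle(\vartheta_lf)^2\rangle+\Gamma\langle|\nabla_p(\vartheta_lf)|^2\rangle=\Gamma\langle f^2|\nabla_p\vartheta_l|^2\rangle\to0 .
$$

Hence $f=0$, and smooth compactly supported functions form a core for $\mathcal L$. Adding the bounded operator $\mathcal J$ preserves this property.

## Appendix B. Lower bounds for the Langevin process

In the stationary state, $\langle(f(t)-f(0))^2\rangle<{\rm Var}f$ implies $t<t_{\rm rel}$. We apply this to two observables.

### B.1 The condensed phase

We use the forward–backward martingale decomposition [20]. The time-reversed process has generator $\mathcal L^*=-\mathcal A+\Gamma\mathcal S$. The quantities

$$
p_\mu(t)-p_\mu(0)-\int_0^t\mathcal Lp_\mu\,dt',\qquad p_\mu(0)-p_\mu(t)-\int_0^t\mathcal L^*p_\mu\,dt'
$$

are martingale increments of the forward and reversed processes. Each has variance at most $2\Gamma t$. Since $\mathcal Sp_\mu=-\dot x_\mu$, their sum is $2\Gamma[x_\mu(t)-x_\mu(0)]$. Therefore

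$$
\langle(x_\mu(t)-x_\mu(0))^2\rangle\le2t/\Gamma .
$$

The same bound holds for $f=|x_{N-1}|$, so $t_{\rm rel}\ge\Gamma\,{\rm Var}f/2$.

Let $\Delta=\lambda_N-\lambda_{N-1}$ and $(x_{N-1},x_N)=r(\sin\varphi,\cos\varphi)$. Given $r$, the angle has weight $\exp(-\Delta r^2\sin^2\varphi)$. The variance of $|\sin\varphi|$ is a positive continuous function of $\Delta r^2$. By Laplace's method it is asymptotically proportional to $1/(\Delta r^2)$. Using $x_N^2\le r^2\le N$, we obtain

$$
{\rm Var}f\ge c\,\langle\min(r^2,\Delta^{-1})\rangle\ge c\,q\min(N,\Delta^{-1}).
$$

This proves Proposition 2(a).

### B.2 A first-order transition

Take a smooth function $\gamma_0$ on $[0,1]$ with $-\gamma_0'\ge1$, equality near both ends, and $\gamma_0(0)-\gamma_0(1)=K$. Set $\gamma(\lambda)=\ell\gamma_0(\lambda/\ell)$. For $N$ divisible by four, place $3N/4$ spring constants in $[0,\ell/N]$ and the rest in $[\ell-\ell/N,\ell]$. Constants in this subsection may depend on $\gamma_0$ and $\ell$.

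Let $Y=\sum_{\mu\le3N/4}y_\mu$. For large $N$, we have $w_{\mu\nu}=1$ within each group and $w_{\mu\nu}=K+O(1/N)$ between groups. By (7) and (8), the density of $Y$ is proportional to

$$
\frac{e^{N[\Phi(Y)-\ell KY]+O(1)}}{Y(1-Y)},\qquad
\Phi=\frac38\ln\frac r{r+K}-\frac18\ln(1+Kr),\qquad r=\frac Y{1-Y}.
$$

The function $\Phi$ tends to $-\infty$ at both ends. It is strictly concave in $\ln r$, so it has a unique maximum. As $K\to\infty$, $\Phi+\frac12\ln K$ converges locally to $\frac14\ln r$, together with its derivatives. We can therefore fix $K$ such that $\Phi'(3/4)>0$ and $\Phi''(3/4)>0$, with derivatives taken in $Y$.

At $Y=3/4$, the concave envelope of $\Phi$ then lies strictly above $\Phi$ and has positive slope. Choose $\ell K$ equal to this slope. Now $\Phi-\ell KY$ has global maxima on both sides of $3/4$, and is strictly lower on a small interval around $3/4$. Each side has probability $e^{-o(N)}$, while the interval has probability at most $e^{-cN}$.

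Let $f(Y)$ be a smooth step from $0$ to $1$ inside this interval. Then ${\rm Var}f\ge e^{-o(N)}$. Also $\langle\dot Y^2\,|\,x\rangle\le C$, since $|\dot Y|\le4\kappa|p|/\sqrt N$. Hence

$$
\langle(f(t)-f(0))^2\rangle\le t^2\langle\dot f^2\rangle\le Ct^2e^{-cN},
$$

which proves Proposition 2(b).

## Appendix C. Fluctuations of the exchange move

We prove Lemma 2 using two facts about $X=\sum b_\mu(g_\mu^2-1)$, with $b_\mu\ge0$ not all zero. First, by [21, Lemma 1],

$$
\mathbb P\big(X\ge2|b|_2\sqrt l+2|b|_\infty l\big)\le e^{-l},\qquad\mathbb P\big(X\le-2|b|_2\sqrt l\big)\le e^{-l}.\tag{C.1}
$$

Second, $\mathbb EX^4\le15(\mathbb EX^2)^2$. Since $X$ is centred, the Cauchy–Schwarz and Hölder inequalities give

$$
\mathbb P(\pm X>0)\ge\frac{(\mathbb E|X|)^2}{4\,\mathbb EX^2}\ge\frac{(\mathbb EX^2)^2}{4\,\mathbb EX^4}\ge\frac1{60}.\tag{C.2}
$$

### C.1 Location of the root

Fix $x$. Write $\chi=\chi(z_0)$, $s=|\chi|_2$ and $\chi^\tau=\chi(z_0+\tau/2N)=\chi/(1+\tau\chi)$. The function

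$$M(\tau)=\sum g_\mu^2\chi^\tau_\mu/h_\mu$$

is convex and decreasing. It equals $1$ at $\tau_*=2N(z-z_0)$, and $-M'(\tau_*)=\chi(z)\cdot y'$.

For $\tau>0$, let $m=1-\mathbb EM(\tau)=\tau\sum\chi_\mu\chi^\tau_\mu/h_\mu$. The coefficients $b=\chi^\tau/h$ satisfy $|b|_2^2\le m/\tau$ and $|b|_\infty\le1/\tau$. By (C.1),

$$\mathbb P\big(M(\tau)>1-m/2\big)\le e^{-m\tau/25}.$$

If $\tau\chi_N\ge1$, then $\tau_*>-\tau$ follows from $z>\lambda_N$. Otherwise $M(-\tau)\ge\sum b_\mu g_\mu^2$, now with $b=\chi(1+\tau\chi)/h$. Setting $m_0=\tau\sum\chi_\mu^2/h_\mu\ge m$, we have $\sum b_\mu=1+m_0$ and $|b|_2^2\le4m_0/\tau$. Thus $\mathbb P(M(-\tau)\le1)\le e^{-m\tau/16}$.

By convexity, outside an event of probability at most $2e^{-m\tau/25}$,

$$
|\tau_*|\le\tau,\qquad\chi(z)\cdot y'\ge\frac m{4\tau}.\tag{C.3}
$$

Furthermore,

$$
\kappa m\tau\ge\sum_\mu\frac{(\tau\chi_\mu)^2}{1+\tau\chi_\mu}\ge\max\Big\{\frac{(\tau s)^2}{1+\tau s},\frac{\tau^2}{N+\tau}\Big\}.
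$$

The first alternative uses $\chi_\mu\le s$. The second uses Jensen's inequality and $A(z_0)\ge1$.

Integrating the tail bound with the second alternative gives

$$\mathbb E(z-z_0)^2\le C/N.\tag{C.4}$$

The first alternative, with $\tau=t/s$ and $t\ge1$, gives

$$
\mathbb P\Big(|\tau_*|>\frac ts\ \text{ or }\ \chi(z)\cdot y'<\frac{s^2}{8\kappa t}\Big)\le2e^{-t/(50\kappa)} .\tag{C.5}
$$

### C.2 The rate

All components of $\chi(z)-\chi$ have the same sign. Using $h_\mu\le\kappa$ and (12),

$$
\Big|\sum g_\mu^2(\chi_\mu(z)-\chi_\mu)\Big|\le\kappa\Big|\sum(g_\mu^2-1)\chi_\mu/h_\mu\Big| .
$$

Together with (11) and (13), this implies

$$
|\chi(\hat z)|_2\le s+\kappa\Big|\sum(g_\mu^2-1)\chi_\mu/h_\mu\Big|+\Big|\sum(g_\mu^2-1)\chi_\mu\Big| .
$$

By (C.1), each moment of $|\chi(\hat z)|_2/s$ is bounded. By (C.5), so is each moment of $s^2/(\chi(z)\cdot y')$. Hence $\mathbb ER^2\le C$.

For the lower bound, take $\tau=t/s$ and consider the events

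$$\sum(g_\mu^2-1)\chi_\mu/h_\mu\ge0,\qquad\sum(g_\mu^2-1)\chi_\mu^\tau\ge0 .$$

Both are increasing in the independent variables $g_\mu^2$, so they are positively correlated by Harris's inequality [22]. By (C.2), they hold together with probability at least $1/3600$.

Choose $t=t(\kappa)$ large. By (C.5) and Markov's inequality, we can also require $\tau_*\le\tau$ and $\sum g_\mu^2\chi_\mu^2\le ts^2$, while keeping probability at least $1/7200$. On this event $0\le\tau_*\le\tau$. Therefore $\chi(z)\cdot y'\le ts^2$, and

$$A(\hat z)\ge\sum g_\mu^2\chi_\mu^\tau\ge\sum\chi_\mu^\tau .$$

It follows that $\chi(\hat z)\ge\chi^\tau\ge\chi/(1+t)$ componentwise. Thus $R\ge1/[t(1+t)^2]$ on this event, and $\mathbb ER\ge c$.

### C.3 The noise

We have

$$
y'_\nu-u_\nu=(g_\nu^2-1)u_\nu+y'_\nu\,\frac{z_0-z}{z_0-\lambda_\nu}.
$$

These components sum to zero, so $w_{\mu\nu}$ can be replaced by $w_{\mu\nu}-w_{\mu N}$ in $W(y'-u)$. The bound $A(z_0)\le\kappa$ implies $z_0-\lambda_1\ge1/(2\kappa)$. Then (5) gives

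$$
|w_{\mu\nu}-w_{\mu N}|\le\kappa\,\frac{z_0-\lambda_\nu}{z_0-\lambda_1}\le2\kappa^2(z_0-\lambda_\nu).
$$

Each component of $h(x')-Wu$ is therefore a sum of two terms. The first is a combination of the $g_\nu^2-1$ with deterministic coefficients of size at most $\kappa^2/N$. The second is bounded by $2\kappa^2|z-z_0|$. By (C.4), the mean square of each component is at most $C/N$. Summing with the weights $\sigma_\mu$ completes the proof. ∎

## Appendix D. Stability of the mode-temperature equation

We prove Lemma 3. Let

$$\bar\varepsilon=\varepsilon(x,x')+\varepsilon(x',x)+N^{-1/2},$$

which is at most $C$. Write $u=u(x)$, $u'=u(x')$, $\hat h=Wu'$ and $\hat h'=Wu$. By (19),

$$
\sum_\mu\sigma_\mu\big(|h_\mu-\hat h_\mu|+|h'_\mu-\hat h'_\mu|\big)\le C\bar\varepsilon,\qquad|h-\hat h|_2^2\le N\bar\varepsilon^2 .\tag{D.1}
$$

The vectors $u$, $u'$ and $\chi(z_j)$ are bounded componentwise by $\sigma$. Hence

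$$
A(z_0(x))=u\cdot h=u\cdot Wu'+O(\bar\varepsilon),\qquad A(z_0(x'))=u'\cdot Wu+O(\bar\varepsilon).
$$

Since $W$ is symmetric, both are within $O(\bar\varepsilon)$ of the same grid value $A(z_j)$. Equations (11) and (D.1) give

$$
|u-\chi(z_j)/\hat h|_1+|u'-\chi(z_j)/\hat h'|_1\le C\bar\varepsilon .\tag{D.2}
$$

Applying $W$, we obtain $\hat h'=F_{z_j}(\hat h)+O(\bar\varepsilon)$ and $\hat h=F_{z_j}(\hat h')+O(\bar\varepsilon)$ in every component. All components lie between $c$ and $C$, so the contraction property yields

$$
d(\hat h',h^j)\le\theta\,d(\hat h,h^j)+C\bar\varepsilon,\qquad d(\hat h,h^j)\le\theta\,d(\hat h',h^j)+C\bar\varepsilon .
$$

Both distances are therefore $O(\bar\varepsilon)$. For some $r>0$ we have $\hat h=rh^je^{O(\bar\varepsilon)}$, and consequently $\hat h'=r^{-1}h^je^{O(\bar\varepsilon)}$.

Now use $\sum u_\mu=\sum u'_\mu=1$ in (D.2). This gives $S_j/r=e^{O(\bar\varepsilon)}$ and $S_jr=e^{O(\bar\varepsilon)}$, so $r=e^{O(\bar\varepsilon)}$. Thus $|\hat h-h^j|_\infty\le C\bar\varepsilon$. With (15) and (D.1),

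$$U(x)\le C|h-h^j|_2^2\le CN\bar\varepsilon^2 .\qquad∎$$

## Appendix E. Implementation of the jumps

*Precomputation.* Stationarity is exact for any positive vectors $h^j$, and Lemma 3 only needs them to componentwise accuracy $O(N^{-1/2})$. By contraction, this takes $O(\ln N)$ iterations of $F_{z_j}$ and a final rescaling. The total cost is $O(N^{5/2}\ln N)$.

*Momenta.* Draw independent centred Gaussians $k_\mu$ with variances $T_\mu$, and set

$$p_\mu=k_\mu-T_\mu x_\mu\,\frac{x\cdot k}{\sum_\nu T_\nu x_\nu^2}.$$

This samples $G_x$. Evaluating $\omega$ costs $O(N^2)$. By (8), rejection sampling produces the initial momentum in $O(1)$ trials on average.

*Exchanges.* The Cauchy–Schwarz inequality gives $1\le(\chi(z)\cdot y')\sum g_\mu^2/h_\mu$. Also $|\chi(\hat z)|_2\le A(\hat z)\le\kappa$. Hence $R\le\kappa^2|g|^2$.

Make attempts at rate $\kappa^2N$, drawing $g$ from the Gaussian law weighted by $|g|^2/N$. This law has a uniform direction and a chi-squared squared radius with $N+2$ degrees of freedom. Propose $x'$ with probability $R/(\kappa^2|g|^2)$, which realizes the rate (13) exactly. Each attempt costs $O(N)$. Proposals occur at rate at most $C$ and cost $O(N^2)$ each.

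*Resets.* We use the envelope of [5]. By the spherical constraint, we can write

$$B_j=C_je^{-Nv_j/2},\qquad v_j=\Omega^j\cdot y,$$

with $\Omega^j_\mu>0$, $\sum_\mu1/\Omega^j_\mu=N$ and an explicit constant $C_j$. Then $B_j\le C_j(ev_j)^{-N/2}$. This envelope has integral $C_je^{-N/2}\prod_\mu(\Omega_\mu^j)^{-1/2}$. Once normalized, it is the law of $\sqrt N\,X/|X|$, where $X$ has independent centred Gaussian components with variances $1/\Omega^j_\mu$.

Choose $j$ in proportion to these integrals, draw $x$ from the envelope, and accept with the ratio of $B_j$ to the envelope. This samples the pair $(j,x)$ with weight $B_j(x)$. Keep $x$ only if $j$ is the first index maximizing $B_j(x)$. The output has law $Q$. The last test succeeds with probability at least $1/n$ and costs $O(nN)$.

A polynomial bound for the first rejection step was established in [7]. For completeness, we derive the form we need. The acceptance probability is $f(N)/f_0(N)$, where $f$ is the density of $|X|^2$ and $f_0$ is the chi-squared density with $N$ degrees of freedom. Stirling's formula gives $f_0(N)\le CN^{-1/2}$.

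The variable $|X|^2$ has mean $N$ and standard deviation $\varsigma\le\sqrt2N$. By (C.2) and Chebyshev's inequality, each of the intervals $(N-11\varsigma,N)$ and $(N,N+11\varsigma)$ has probability at least $1/120$. A sum of independent gamma variables is self-decomposable, and every self-decomposable law is unimodal [23]. Therefore $f(N)\ge c/N$, and the acceptance probability is at least $cN^{-1/2}$.

One sample from $Q$ thus costs $O(n(N^{3/2}+nN))=O(N^2)$ operations on average. This completes the proof of part (iii) of the theorem.

## References

[1] González-Albaladejo R, Cugliandolo L F, Lozano G S and Stariolo D A 2026 Langevin dynamics towards Generalized Gibbs Ensembles, arXiv:2610.37129

[2] Barbier D, Cugliandolo L F, Lozano G S and Nessi N 2022 *SciPost Phys.* **13** 048

[3] Alba V 2015 arXiv:1507.06994

[4] Bastianello A, Doyon B, Watts G and Yoshimura T 2018 *SciPost Phys.* **4** 045

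[5] Kent J T, Ganeiber A M and Mardia K V 2013 A new method to simulate the Bingham and related distributions in directional data analysis with applications, arXiv:1310.8110

[6] Ge R, Lee H, Lu J and Risteski A 2020 Efficient sampling from the Bingham distribution, arXiv:2010.00137

[7] Power S 2026 A complexity bound for the Kent–Ganeiber–Mardia sampler for the Bingham distribution, arXiv:2608.20475

[8] Gotovos A, Hassani H, Krause A and Jegelka S 2018 Discrete sampling using semigradient-based product mixtures, arXiv:1807.01808

[9] Eldan R and Gross R 2017 Decomposition of mean-field Gibbs distributions into product measures, arXiv:1708.05859

[10] Koehler F, Lee H and Risteski A 2022 Sampling approximately low-rank Ising models: MCMC meets variational methods, arXiv:2202.08907

[11] Bandeira A S, Chen Y and Rödder A 2026 Mixing of symmetry-aware Markov chains, arXiv:2612.35953

[12] Moser J and Veselov A P 1991 *Commun. Math. Phys.* **139** 217

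[13] Fedorov Y N and Jovanović B 2015 arXiv:1503.07053

[14] Gong F and Wu L 2006 *J. Math. Pures Appl.* **85** 151

[15] Uhlenbeck K K 1982 in *Harmonic Maps*, Lecture Notes in Mathematics **949** (Springer) p 146

[16] Fyodorov Y V, Perret A and Schehr G 2015 *J. Stat. Mech.* P11017

[17] Birkhoff G 1957 *Trans. Amer. Math. Soc.* **85** 219

[18] Franklin J and Lorenz J 1989 *Linear Algebra Appl.* **114–115** 717

[19] Helffer B and Nier F 2005 *Hypoelliptic Estimates and Spectral Theory for Fokker–Planck Operators and Witten Laplacians*, Lecture Notes in Mathematics **1862** (Springer)

[20] Lyons T J and Zheng W 1988 *Astérisque* **157–158** 249

[21] Laurent B and Massart P 2000 *Ann. Statist.* **28** 1302

[22] Harris T E 1960 *Proc. Cambridge Philos. Soc.* **56** 13

[23] Yamazato M 1978 *Ann. Probab.* **6** 523
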